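# ISOMETRY GROUPS OF EINSTEIN K3 SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** An isometry of an Einstein metric on the K3 manifold rotates the sphere of compatible complex structures. We determine all rotation groups which arise in this way. The icosahedral group is one of them. In that case the isometry group is $A_5$ or, for exactly one metric, $A_5\times C_3$. The largest order of an isometry group is 7680. We also construct a smooth action of $A_5$ on a homology K3 manifold whose action on cohomology comes from no Einstein metric, although that of every proper subgroup does.

## Introduction

Let $X$ be the smooth 4-manifold underlying a complex K3 surface, and put $L=H^2(X,\mathbf Z)$. Every Einstein metric on $X$ is hyperkähler [Hi]. Its parallel 2-forms span a positive definite 3-plane $P\subset L\otimes\mathbf R$, and the unit sphere of $P$ parametrizes the compatible complex structures. A group $G$ of isometries is finite and fits into an exact sequence
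$$1\longrightarrow G_N\longrightarrow G\overset{\rho}{\longrightarrow}\Gamma\longrightarrow 1,\qquad \Gamma\subset SO(P)=SO(3).$$
Here $G_N$ is symplectic for all these complex structures. We call $\Gamma$ the **rotation group** of $G$.

By Yau's theorem, every finite group of holomorphic automorphisms is a group of isometries. These are exactly the groups with $\Gamma$ cyclic, and $|\Gamma|$ is then the transcendental value.

The holomorphic case is well understood. The groups $G_N$ were classified by Nikulin, Mukai and Xiao [Ni, Mu, Xi], and their lattices by Hashimoto [Ha]. Machida and Oguiso found the transcendental values [MO], and Kondo proved the bound $|G|\le 3840$ [Ko]. Zhang showed that $G_N=A_5$ admits no extension by $\mu_3$ [Z]. Brandhorst and Hofmann completed the classification [BHo].

Much less is known when no complex structure is preserved. Alekseevsky and Graev computed the isometry group of the Fermat quartic, where $\Gamma$ is dihedral [AG]. Farb and Looijenga gave a lattice criterion for a finite subgroup of $O(L)$ to come from isometries. They used it to find a tetrahedral example [FL, Theorems 1.2 and 1.4], and they also mention an action of $S_4$. Banerjee and Moore treat the groups $G_N$ of hyperkähler metrics and leave the full isometry groups aside [BM]. We know of no earlier icosahedral example.

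**Theorem A.** *A finite subgroup of $SO(3)$ is the rotation group of a group of isometries of an Einstein metric on $X$ if and only if it is one of the following:*
$$C_n\ \text{ or }\ D_{2n}\quad(\varphi(n)\le 20,\ n\ne 60),\qquad A_4,\qquad S_4,\qquad A_5 .$$

The main result determines the groups in the icosahedral case. Metrics are counted up to isometry and scaling.

**Theorem B.** *Let $G$ be a group of isometries of an Einstein metric on $X$ with $\Gamma=A_5$.*

(1) *We have $G=A_5$ or $G=A_5\times C_3$.*

(2) *Exactly one metric has isometry group $A_5\times C_3$ and rotation group $A_5$.*

(3) *There is a two-dimensional family of metrics whose isometry group and rotation group are both $A_5$.*

Combined with the holomorphic theory, this gives the Riemannian form of Kondo's bound.

**Theorem C.** *The isometry group of an Einstein metric on $X$ has order at most $7680$, with equality for exactly one metric. If it is not solvable, then its rotation group is either $A_5$ or a subgroup of $D_8$.*

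Farb and Looijenga ask whether smooth finite actions on $X$ preserve an Einstein metric. Baraglia showed that certain exotic cyclic actions do not [Ba], but those act on $L$ as holomorphic automorphisms do. On a homology K3 manifold, the icosahedral group gives a failure which is visible on $L$ and which no proper subgroup detects.

**Theorem D.** *There are a closed smooth 4-manifold $X'$ with $\pi_1(X')=SL_2(5)$, a degree one map $X'\to X$ which is an isomorphism on integral homology, and a smooth action of $A_5$ on $X'$, with the following properties.*

(1) *The induced action on $H^2(X',\mathbf Z)=L$ does not come from isometries of any Einstein metric on $X$.*

(2) *Its restriction to each proper subgroup of $A_5$ does.*

**Remark E.**

(1) By [Z], the group $A_5\times C_3$ cannot act with $G_N=A_5$. Theorem B says that it acts, on a unique metric, with $G_N=C_3$.

(2) The cyclic and dihedral cases of Theorems A and C are short deductions from the papers cited above. The substance of this paper is the icosahedral case.

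(3) We do not list all groups with $\Gamma=A_4$ or $S_4$, nor all deformation families with $G=\Gamma=A_5$. We do not know whether the action on $L$ in Theorem D is induced by a smooth action on $X$ itself.

The proofs use the Torelli theorem, the two Lefschetz formulas, the integral representations of $A_5$, and the classical bounds for lattice packings. For Theorem D we combine two known constructions: the circle fibrations of Gibbons and Hawking [GH], and the action of $A_5$ on the Poincaré sphere used by Floyd and Richardson [FR].

**Notation.**

**1.** $C_n$ and $D_{2n}$ are the cyclic and dihedral groups of orders $n$ and $2n$. The positive definite root lattices are written $\mathbf A_n$ and $\mathbf D_n$, and $U$ is the hyperbolic plane.

**2.** For a lattice $M$, the dual is $M^\vee$ and the discriminant group is $A_M=M^\vee/M$. The lattice $M(k)$ is $M$ with its form multiplied by $k$. A **root** of $L$ is a vector of square $-2$.

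**3.** To **glue** two even lattices is to form the overlattice defined by an anti-isometry between subgroups of their discriminant groups.

## §1. Preliminary Results

**(1.0).** We use the Torelli theorem in the following form [FL, Theorem 1.2 and §2.1].

**1.0A.** A positive definite 3-plane $P$ belongs to an Einstein metric if and only if it is orthogonal to no root. The $O(L)$-orbit of $P$ determines the metric. The isometry group is the group of elements of $O(L)$ which preserve $P$ and its orientation.

**1.0B.** Let $G\subset O(L)$ be a finite group preserving a positive definite 3-plane $P$ and its orientation. Let $L_G$ be the set of vectors of $L$ killed by every $G$-equivariant linear map $L\otimes\mathbf R\to P$. Then $G$ comes from isometries of an Einstein metric if and only if $L_G$ has no root.

**1.0C.** An isometry which rotates $P$ by an angle $\theta$ about a unit vector $\kappa$ is holomorphic for the complex structure $\kappa$. It multiplies the holomorphic 2-form by $e^{\pm i\theta}$.

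The next facts are from [Ni] and [Xi].

**Lemma 1.1.** (1) *A symplectic automorphism of order $2,3,5$ has $8,6,4$ fixed points, and its invariant lattice has rank $14,10,6$, respectively. A non-trivial finite symplectic group has invariant lattice of rank at most $14$. The action on $L$ of a symplectic group of order $3$ is unique up to conjugacy.*

(2) *A finite symplectic group $N$ with $\operatorname{rank}L^N\ge 6$ is one of*
$$C_n\ (n\le 6),\quad C_2^k\ (k\le 4),\quad C_2\times C_4,\quad C_3^2,\quad D_{2n}\ (n\le 6),\quad C_2\times D_8,\quad A_4,\quad C_3^2:C_2 .$$

**Lemma 1.2.** *Let $h$ be a non-symplectic automorphism of order $5$. The number of fixed points at which $dh$ is a scalar equals $(\chi_{\rm top}(X^h)+1)/5$.*

*Proof.* This is known [AST]; we recall the computation. Let $h$ multiply the 2-form by $\zeta$. Let $m$ and $m'$ count the isolated fixed points with eigenvalues $(\zeta^3,\zeta^3)$ and $(\zeta^2,\zeta^4)$. Put $n=\sum(1-g(F))$, the sum being over the fixed curves $F$. The holomorphic Lefschetz formula reduces to
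$$(5-\sqrt5)\,m+2\sqrt5\,m'-(5+3\sqrt5)\,n=5+5\sqrt5 .$$
Hence $m=1+n$ and $m'=3+2n$. So $\chi_{\rm top}(X^h)=m+m'+2n=5m-1$. ∎

**Lemma 1.3.** *Let $M$ be a positive definite even lattice of rank $n$ without vectors of square $2$. For $n=4,5,6,7,8$ we have $\det M\ge 64,128,192,256,256$, respectively. For $n=10,11,16$ we have $\det M>40$.*

*Proof.* We have $\det M\ge 4^n/\gamma_n^n$, where $\gamma_n$ is Hermite's constant. For $n=4,\dots,8$ the values of $\gamma_n^n$ are $4,8,64/3,64,256$. In general Blichfeldt's inequality gives $\det M\ge(2\pi)^n/((1+n/2)!)^2$, which exceeds $40$ in the three remaining cases. See [CS, Ch. 1]. ∎

**(1.4).** The irreducible rational representations of $A_5$ are $V_1,V_4,V_5,V_6$, indexed by dimension. The traces of elements of orders $2,3,5$ are
$$V_4:\ (0,1,-1),\qquad V_5:\ (1,-1,0),\qquad V_6:\ (-2,0,1).$$
We say that $aV_1\oplus bV_6\oplus cV_4\oplus dV_5$ has **type** $(a,b,c,d)$.

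Regard $A_5$ as the rotation group of an icosahedron, and choose unit vectors $u_1,\dots,u_6$ on the 5-fold axes with $u_1\cdot u_j>0$. The signed permutations of the $u_i$ define an action on $R=\mathbf Z^6$, with $R\otimes\mathbf Q=V_6$.

Write $(u_i\cdot u_j)=1+C/\sqrt5$. The matrix $C$ is symmetric, has zero diagonal and entries $\pm1$ elsewhere, and commutes with $A_5$. Since $\sum u_iu_i^T=2$, we have $C^2=5$. The $\sqrt5$-eigenspace $P_0\subset R\otimes\mathbf R$ is the rotation representation. It lies in no proper rational subspace.

The invariant symmetric forms on $V_6$ are $x^T\alpha y$ with $\alpha\in\mathbf Q[C]=\mathbf Q(\sqrt5)$. We write $R[\alpha]$ for $R$ with this form. Its determinant is $\mathrm{Nm}(\alpha)^3$. As $2$ is inert in $\mathbf Q(\sqrt5)$, the 2-adic valuation of $\mathrm{Nm}(\alpha)$ is even.

Put $B=\mathbf A_4^\vee(5)$. This is an even $A_5$-lattice in $V_4$, of minimum $4$ and determinant $125$. We use three standard facts.

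* Modulo $3$, the representation $V_6$ is irreducible over $\mathbf F_3$.
* Modulo $5$, it has two composition factors, both equal to the absolutely irreducible 3-dimensional module $T$. Also $A_B\cong T$.
* Up to isomorphism, the $\mathbf Z[A_5]$-lattices in $V_4$ are $\mathbf A_4$ and $\mathbf A_4^\vee$. Those in $V_6$ are $R$, $\mathbf D_6$ and $\mathbf D_6^\vee$ [RMW].

**Lemma 1.5.** (1) *Let $M$ be a $\mathbf Z[A_5]$-lattice of type $(0,b,c,d)$. A quotient of $M$ with trivial action has order at most $4^b5^c6^d$. If $c=d=0$, it is killed by $2$.*

(2) *Suppose that a finite module is a quotient both of a lattice in $V_6$ and of a lattice in a multiple of $V_4$. Then its order is $1$ or $125$.*

*Proof.* (1) If an element of $\mathbf Z[A_5]$ kills $M$, then its augmentation kills the coinvariants. Also, the $p$-part of the coinvariants is generated by $\operatorname{rank}M^F$ elements, for any subgroup $F$ of order prime to $p$.

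The subgroups $D_6$ and $D_{10}$ have no invariants in $V_6$. So when $c=d=0$ the coinvariants are killed by $6$ and $10$, hence by $2$.

For the bound on the order we may assume that $M\otimes\mathbf Q$ is irreducible, since taking coinvariants is right exact.

For $V_6$, the group $C_3$ has invariants of rank $2$. So the order is at most $4$.

For $V_4$, the group $C_5$ has no invariants and $C_2^2$ has invariants of rank $1$. So the order is at most $5$.

For $V_5$, both $C_3$ and $C_5$ have invariants of rank $1$, so the coinvariants are cyclic. They are killed by $12$, because $A_4$ has no invariants. Now $V_5$ is spanned by six vectors $v_i$ with sum zero which are permuted by $A_5$. Let $s$ be the sum of the elements of the $C_5$ fixing $v_1$. Its image is $\mathbf Qv_1$, and $sv_j=-v_1$ for $j\ne1$. If $w\in A_5$ moves $v_1$, then $sws+s$ kills $V_5$ and has augmentation $30$. So the order divides $6$.

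(2) Let $z$ be the sum of a conjugacy class of elements of order $5$. It acts on $V_4$ as $-3$ and, for a suitable class, on $V_6$ as $2+2C$. So $z+3$ kills the module, and it has determinant $\mathrm{Nm}(5+2C)^3=125$ on $V_6$. Thus the order divides $125$. Every composition factor is $T$, which has order $125$. ∎

## §2. Polyhedral group actions on the K3 lattice

This section contains the existence results.

**Proposition 2.1.** *For $\Gamma=S_4$ and $\Gamma=A_5$ there is an isometric action of $\Gamma$ with $G_N=1$. For $A_5$ the invariant metrics form a two-dimensional family.*

*Proof.* Put $I=\mathbf Z^3\otimes U$ for $S_4$, where $S_4$ acts on $\mathbf Z^3$ by the rotations of the cube. Put $I=R[2+C]$ for $A_5$. In both cases $I$ is even and unimodular of signature $(3,3)$. It has a positive definite invariant 3-plane $P$ which is the rotation representation.

Choose a $\Gamma$-invariant set of 32 distinct non-zero vectors $\pm x_1,\dots,\pm x_{16}$ in $P$. For $S_4$, take the vertices of four concentric cubes. For $A_5$, take those of the icosahedron and the dual dodecahedron.

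Then $\Gamma$ acts on $\mathbf Z^{16}$ by signed permutations, and $e_i\mapsto x_i$ is equivariant. The parity of the number of sign changes is a character of $\Gamma$. It is trivial for $S_4$ because the same representation is repeated four times, and for $A_5$ because $A_5$ is perfect. So $\Gamma$ preserves the even unimodular lattice $\mathbf D_{16}^+$, and acts on
$$L\cong I\oplus\mathbf D_{16}^+(-1).$$

The lattice $L_\Gamma$ lies in the second summand, and in the kernel of $e_i\mapsto x_i$. The roots of that summand are the vectors $\pm e_i\pm e_j$ with $i\ne j$, and their images $\pm x_i\pm x_j$ are non-zero. So **(1.0B)** applies.

For $A_5$ we have $\mathbf Q^{16}=2V_6\oplus V_4$. Hence the $P$-isotypic part of $L\otimes\mathbf R$ is $P\otimes W$, with $W$ of signature $(1,2)$. The invariant positive 3-planes correspond to the positive lines of $W$, which form a hyperbolic plane. Those orthogonal to a root form a locally finite union of proper totally geodesic subspaces. ∎

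**Proposition 2.2.** *There is an isometric action of $A_5\times C_3$ with $G_N=C_3$.*

*Proof.* We glue three lattices.

The lattice $R[C]$ is even of signature $(3,3)$, with discriminant group $T$. Up to equivariant isometry $T$ has two non-degenerate invariant quadratic forms, which differ by a non-square factor. We cannot glue $R[C]$ to $B(-1)$ along $T$, since there is no even unimodular lattice of signature $(3,7)$.

As $3$ is not a square modulo $5$, we can therefore glue $R[3C]$ to $B(-1)$ equivariantly along the 5-parts. The result is an even $A_5$-lattice $Q$ of signature $(3,7)$. Its discriminant group is $R/3R$, with bilinear form $x^TCy/3$.

Next let $\omega$ be a primitive cube root of unity. Let $\mathcal H\subset\mathbf F_4^6$ be the hexacode, in its form as an extended quadratic residue code. It is Hermitian self-dual of minimum weight $4$. It is invariant under $A_5=PSL_2(5)$ permuting the six coordinates, which we identify with the six axes of **(1.4)**. Put
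$$K=\{x\in R\otimes\mathbf Z[\omega]\ :\ x\bmod 2\in\mathcal H\},\qquad (x,y)=\mathrm{Re}\sum x_i\bar y_i .$$
This is the Coxeter–Todd lattice [CS, Ch. 4, §9]. It is even, of rank $12$ and minimum $4$, and $K^\vee=K/\sqrt{-3}$.

Signs are invisible modulo $2$, so $A_5\times\langle\omega\rangle$ acts on $K$. The index of $K$ in $R\otimes\mathbf Z[\omega]$ is prime to $3$. Hence $A_K\cong R/3R$ with form $x^Ty/3$, and $\omega$ acts trivially on $A_K$.

Since $(1-C)^2\equiv C \pmod 3$, multiplication by $1-C$ is an equivariant isometry $A_Q\to A_K$. Use it to glue $Q$ to $K(-1)$. We obtain an even unimodular lattice of signature $(3,19)$, that is, $L$. The group $A_5\times\langle\omega\rangle$ acts on $L$, with $\omega$ trivial on $Q$.

Take $P=P_0\subset R[3C]\otimes\mathbf R$. Then $P^\perp\cap L$ is the primitive closure of $B(-1)\oplus K(-1)$. Both summands are primitive, and their determinants $5^3$ and $3^6$ are coprime. So the sum is already primitive. It has no root, and **(1.0A)** applies. ∎

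**Proposition 2.3.** *If $\varphi(n)\le20$ and $n\ne60$, then $D_{2n}$ acts isometrically with $G_N=1$.*

*Proof.* Every such integer divides one of the values of $n$ in the table below. Each equation $y^2=F(x,t)$ defines a K3 surface. The last two are double planes, and the others are in Weierstrass form. Models of this kind are classical; compare [MO].

Let $\zeta$ be a primitive $n$-th root of unity, and let $\sigma(x,y,t)=(\zeta^ax,\zeta^by,\zeta^ct)$.

| $n$ | $F$ | $(a,b,c)$ |
|---|---|---|
| $6m$, with $m=6,7,8,9,11$ | $x^3+t(t^m+1)$ | $(2,3,6)$ |
| $6m-4$, with $m=5,6,7$ | $x^3+t^mx+t$ | $(2,3,6)$ |
| $28$ | $x^3+t(t^7+1)x$ | $(2,3,4)$ |
| $30$ | $x^3+t^2(t^5+1)$ | $(14,21,6)$ |
| $34$ | $x^3+t^7x+t^2$ | $(24,19,2)$ |
| $44$ | $x^3+x+t^{11}$ | $(22,11,2)$ |
| $40$ | $t(x^5+t^4+1)$ | $(8,5,10)$ |
| $50$ | $x^6+xt^5+t$ | $(2,31,12)$ |

In each row $\sigma$ preserves the surface, and it multiplies $dx\wedge dt/y$ by the primitive root $\zeta^{a+c-b}$. Complex conjugation $\tau$ of the coordinates inverts $\sigma$.

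By averaging, choose a Kähler class $\kappa$ with $\sigma^*\kappa=\kappa$ and $\tau^*\kappa=-\kappa$. Its Ricci-flat metric is unique, hence invariant under $\langle\sigma,\tau\rangle=D_{2n}$. This group acts faithfully on $P$. ∎

## §3. The proofs of Theorems A, B and C

We begin with Theorem A. A finite subgroup of $SO(3)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. By **(1.0C)**, the order $n$ of an element of $\Gamma$ is the transcendental value of a finite group of automorphisms. So $\varphi(n)\le20$ and $n\ne60$ by [MO]. Conversely, all the listed groups are subgroups of those in **(2.1)** and **(2.3)**. This proves Theorem A.

For Theorem B we need two lemmas.

**Lemma 3.1.** *Let $H\cong A_5$ or $SL_2(5)$ be a group of isometries with rotation group $A_5$. Then no isometric involution acting trivially on $P$ commutes with $H$. In particular $H\not\cong SL_2(5)$.*

*Proof.* Suppose that $\iota$ is such an involution. If $H=SL_2(5)$, take $\iota$ to be the central one. Then $H$ acts through $A_5$ on the set $\Omega=X^\iota$ of 8 points. The orbit decomposition is $[1^8]$, $[1^3,5]$ or $[1^2,6]$. So $H$ fixes at least two points of $\Omega$.

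Let $L^+$ and $L^-$ be the rational eigenspaces of $\iota$, of dimensions $14$ and $8$, and let $t^\pm$ be their characters. If $h\in H$ has odd order, then $X^{h\iota}=\Omega^h$. The topological Lefschetz formula gives
$$|\Omega^h|=2+t^+(h)-t^-(h).\tag{$*$}$$

*The case $H=SL_2(5)$.* The faithful irreducible characters have degrees $2,2,4,6$ and are all quaternionic. So $L^-$ is twice the sum of the first two, or twice the third. In both cases $t^-(h)=-2$ for $h$ of order $5$. By $(*)$,
$$\chi_{\rm top}(X^h)=|\Omega^h|+2t^-(h)\le4 .$$
By **(1.2)**, there is at most one fixed point at which $dh$ is a scalar.

Now let $x$ be a fixed point of $H$. The tangent representation lifts to $\mathrm{Spin}(4)=SU(2)_+\times SU(2)_-$, where $SU(2)_+$ is the group of unit quaternions in the complex structures. The first component covers $\rho$, so it sends $\iota$ to $-1$. Since $d\iota=-1$, the second component kills $\iota$. It then factors through $A_5$, and so is trivial.

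Thus $h$ acts at $x$ through $SU(2)_+$, that is, as a scalar for the complex structure which it preserves. There are at least two such points $x$, a contradiction.

*The case $H=A_5$.* A representation of type $(a,b,c,d)$ has dimension $n$ and traces $t_3,t_5$ satisfying
$$n-t_3=3c+6(b+d),\qquad n-t_5=5c+5(b+d).$$
So the pair $\nu=(c,\,b+d)$ depends linearly on $(n,t_3,t_5)$. By $(*)$,
$$\nu(L^+)-\nu(L^-)=\nu(\mathbf Q^\Omega)\in\{(0,0),(1,0),(0,1)\}.$$

Since $P\subset L^+\otimes\mathbf R$, we have $L^+=V_6\oplus L'$. Each of $L'$ and $L^-$ is one of
$$8V_1,\qquad 4V_1\oplus V_4,\qquad 2V_4,\qquad 3V_1\oplus V_5,\qquad 2V_1\oplus V_6 .$$
The values of $\nu$ are $(0,0),(1,0),(2,0),(0,1),(0,1)$. Comparing the pairs, we find that $L$ has type $(0,1,4,0)$ or one of the nine types in the table below.

The lattice $L^H$ has rank $a$ and is orthogonal to $P$. So it is negative definite and has no root. Its discriminant group is a quotient, with trivial action, of the dual of its orthogonal complement. Thus **(1.5)**(1) bounds $|\det L^H|$ from above, and **(1.3)** bounds it from below.

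| type | upper bound | lower bound |
|---|---|---|
| $(16,1,0,0)$ | 4 | 40 |
| $(11,1,0,1)$ | 24 | 40 |
| $(10,2,0,0)$ | 16 | 40 |
| $(8,1,2,0)$ | 100 | 256 |
| $(7,1,1,1)$ | 120 | 256 |
| $(6,2,1,0)$ | 80 | 192 |
| $(6,1,0,2)$ | 144 | 192 |
| $(5,2,0,1)$ | 96 | 128 |
| $(4,3,0,0)$ | 16 | 64 |

In the last row we used that the discriminant group has four generators and is killed by $2$. Every row is a contradiction.

There remains the type $(0,1,4,0)$. Let $M\subset L$ be the primitive sublattice spanning $4V_4$. It is orthogonal to $P$. By **(1.5)**(2), $\det M$ is $1$ or $125$. But $M\otimes\mathbf Q$ is the tensor product of two 4-dimensional quadratic spaces, so $\det M$ is a square.

Hence $M$ is a definite even unimodular lattice of rank $16$. Both such lattices have roots, which contradicts **(1.0A)**. ∎

**Lemma 3.2.** *If $\Gamma=A_5$, then $G_N\ne C_2^4$.*

*Proof.* Suppose that $G_N=C_2^4$, and fix a complex structure $\kappa\in P$. The quotient $X/G_N$ has 15 nodes, and its minimal resolution $\widetilde X$ is a K3 surface. The exceptional curves span a sublattice of index $16$ in its primitive closure $M$ [Ni]. Hence $A_M=(\mathbf Z/2)^7$.

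Since $M^\perp$ has rank $7$, we get $M^\perp=J(2)$ with $J$ unimodular. Moreover $M^\perp$ is $H^2(X/G_N,\mathbf Z)$ modulo torsion. So $\Gamma$ acts on $J$, and $J\otimes\mathbf Q=V_1\oplus V_6$.

Let $e$ generate $J^\Gamma$, and let $-k$ be its square in $J$. The discriminant group of $e^\perp\subset J$ is cyclic of order $k$, with trivial action. So $k$ divides $2$ by **(1.5)**(1). By **(1.4)**, the determinant of $e^\perp$ has even 2-adic valuation. Hence $k=1$.

Thus $e$ is a class of square $-2$ on $\widetilde X$, orthogonal to $P$. By Riemann–Roch, $e$ or $-e$ is effective. It has degree zero with respect to $\kappa$, so it is supported on the exceptional curves. This contradicts $e\in M^\perp$. ∎

**(3.3). Proof of Theorem B (1).** The space $L^{G_N}\otimes\mathbf Q$ contains $V_6$, so $G_N$ is in the list of **(1.1)**(2). By **(3.2)** it is not $C_2^4$. For every other group in the list, $|\mathrm{Out}(G_N)|$ is prime to $5$. Hence $\Gamma\to\mathrm{Out}(G_N)$ is trivial.

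The centralizer of $G_N$ in $G$ is therefore a central extension of $A_5$. Its commutator subgroup $H$ is $A_5$ or $SL_2(5)$. By **(3.1)**, we have $H=A_5$ and $|G_N|$ is odd. So $G=H\times G_N$, with $G_N=1$, $C_3$, $C_5$ or $C_3^2$.

Let $1\ne\delta\in G_N$. A faithful 4-dimensional real representation of $A_5$ is a sum of distinct absolutely irreducible ones, so its centralizer in $O(4)$ is a 2-group. Hence $H$ has no fixed point in $X^\delta$.

This excludes $\delta$ of order $5$, for which $|X^\delta|=4$. So $\delta$ has order $3$, and $H$ is transitive on the six points of $X^\delta$. The centralizer of $H$ in $S_6$ is trivial, so $G_N$ fixes these points. Then $G_N$ embeds in $SU(2)$, and so $G_N=C_3$. This proves (1).

**(3.4). Proof of Theorem B (2) and (3).** By (1), the metric of **(2.2)** has full isometry group $A_5\times C_3$. We now show that it is the only one.

Let $G=A_5\times\langle\delta\rangle$ be the isometry group of a metric as in (2). Identify $A_5$ with the group of **(1.4)** so that $P\cong P_0$, and put $Q'=L^\delta$. By **(1.1)**(1) and **(2.2)**, we have $(Q')^\perp\cong K(-1)$ and $A_{Q'}=(\mathbf Z/3)^6$.

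Let $I\subset Q'$ be the primitive sublattice spanning $V_6$, and let $B'$ be its orthogonal complement in $Q'$. Then $B'$ has rank $4$ and has no root. It spans $4V_1$ or $V_4$.

The element $z$ in the proof of **(1.5)** acts on $B'$ as $12$ or $-3$. On $V_6$, the elements $z-12$ and $z+3$ have norms $80$ and $5$. So $I\oplus B'$ has index prime to $3$ in $Q'$.

The lattice $B'$ has rank less than $6$, and $V_6$ is irreducible modulo $3$. Hence the whole of $A_{Q'}$ comes from $I$, and $A_{B'}$ is isomorphic to the prime-to-3 part of $A_I$.

If $A_5$ acted trivially on $B'$, then **(1.5)**(1) would give $\det B'\le16$, against **(1.3)**. So $B'$ spans $V_4$. It is not unimodular, so $\det B'=125$ by **(1.5)**(2). By **(1.4)** we get $B'\cong B(-1)$, and also $\det I=-3^65^3$.

An invariant form on $\mathbf D_6$ or $\mathbf D_6^\vee$ has determinant $4^{\pm1}\mathrm{Nm}(\alpha)^3$, whose 2-adic valuation is non-zero. So $I=R[\alpha]$, with $\alpha\in\mathbf Z[C]$ and $\mathrm{Nm}(\alpha)=-45$. Then $\alpha=3Cu$, where $u\in\mathbf Z[C]$ has norm $1$. Since the form is positive on $P_0$, we have $u=(2+C)^{2k}$ for some integer $k$. Thus $I\cong R[3C]$.

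The equivariant gluing along $T$ is unique up to sign, and the sign is absorbed by $-1$ on $B$. Therefore $(Q',P)\cong(Q,P_0)$.

It remains to extend this isometry to $L$. For this it is enough that $O(K)\to O(A_K)$ be surjective. An element of the kernel extends to $L$ by the identity on $Q'$. By **(1.0A)** it then lies in $G_N=C_3$. Since $|O(K)|=78382080$ [CS, Ch. 4, §9], the image has order $26127360$. This is the order of $O_6^-(\mathbf F_3)$, the larger of the two orthogonal groups in dimension $6$ over $\mathbf F_3$. So the map is surjective, and (2) follows from **(1.0A)**.

In the family of **(2.1)**, only countably many planes give the metric of (2). By (1), all the others have isometry group $A_5$. This proves (3), and completes the proof of Theorem B.

**(3.5). Proof of Theorem C.** We use two known results.

(a) A finite group of automorphisms of a K3 surface has order at most $3840$. In case of equality its symplectic part is $M_{20}$, of order $960$ [Ko, Mu].

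(b) Let $N$ be one of the symplectic groups $S_5$, $L_2(7)$, $A_6$, $F_{384}$, $M_{20}$. Then $L^N$ has rank $3$, the group $SO(L^N)$ embeds in $D_8$, and every isometry of $L^N$ extends to $L$. For $N=M_{20}$ the action on $L$ is unique up to conjugacy, and $SO(L^N)=D_8$. See [Ha] and [BHa, §§4–5].

Let $G$ be the full isometry group, and suppose that $|G|\ge7680$. By Theorem B, $\Gamma\neq A_5$. If $\Gamma=A_4$ or $S_4$, then $|G_N|\ge320$. So $G_N=A_6$, $F_{384}$ or $M_{20}$ by [Xi]. This contradicts (b), because then $P=L^{G_N}\otimes\mathbf R$.

So $\Gamma$ is cyclic or dihedral, and $G$ has a holomorphic subgroup of index at most $2$. By (a), $|G|=7680$ and $G_N=M_{20}$. By (b), the plane $P=L^{M_{20}}\otimes\mathbf R$ is unique up to $O(L)$. Conversely, by (b) and **(1.0A)**, this plane gives a metric with $960\cdot8=7680$ isometries.

Finally, suppose that $G$ is not solvable and $\Gamma\ne A_5$. Then $G_N$ is not solvable, so it is $A_5$, $S_5$, $L_2(7)$, $A_6$ or $M_{20}$ [Xi]. The last four cases follow from (b). If $G_N=A_5$, then every element of $\Gamma$ has order $1$, $2$ or $4$, by **(1.0C)** and [Z, Theorem A]. So again $\Gamma$ embeds in $D_8$. This proves Theorem C.

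## §4. The proof of Theorem D

We first construct an icosahedral K3 orbifold with one singular point. We then replace a neighbourhood of that point by a circle fibration over the punctured Poincaré sphere. Throughout, $H=A_5\subset SO(3)$.

**Lemma 4.1.** *There is an action of $H$ on $L$ with a positive definite invariant plane $P\cong P_0$, such that $P^\perp\cap L=L^H$ and the roots of $L^H$ form a system of type $\mathbf A_{15}$.*

*Proof.* In the unimodular lattice $R[2+C]$, the vector $w=(1,\dots,1)$ has square $22$, and $(x,w)\equiv\sum x_i \pmod 2$. So $D=\{x:(x,w)\text{ is even}\}$ is $H$-invariant, and $D^\vee=R+\mathbf Zw/2$. Hence $A_D=(\mathbf Z/2)^2$, and its non-zero elements have squares $0,\frac12,-\frac12$ modulo $2$. The perfect group $H$ acts trivially on $A_D$.

Write $[j]$ for the $j$-th class of $\mathbf A_{15}^\vee/\mathbf A_{15}$. Its minimal square is $j(16-j)/16$. Take $v$ with $v^2=16$, and let $S$ be the overlattice of $\mathbf A_{15}\oplus\mathbf Zv$ generated by $[2]+3v/8$.

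This generator has order $8$. Its first four multiples have minimal squares $4,4,4,8$, and the other three non-zero multiples are the negatives of the first three. So $S$ is even of determinant $4$, and all its vectors of square $2$ lie in $\mathbf A_{15}$.

The non-zero classes of $A_S$ are $[8]$, $[3]+v/16$ and $[11]+v/16$. They have order $2$ and squares $0,\frac12,-\frac12$ modulo $2$. So we may glue $D$ to $S(-1)$, with $H$ acting trivially on $S$, and take $P=P_0$. ∎

**Lemma 4.2.** *There is a hyperkähler K3 orbifold $X_0$ with one singular point, of type $\mathbf A_{15}$, and an isometric action of $H$ on it which induces the action of* **(4.1)** *on $H^2(X_0,\mathbf Z)=\mathbf A_{15}(-1)^\perp$. The link of the singular point is a principal circle bundle over $S^2$. The group $H$ acts on it by bundle maps covering the rotation action.*

*Proof.* By the surjectivity of the period map and [KT], there is a hyperkähler orbifold $X_0$ with period $P$. Its singularities are given by the roots of $P^\perp\cap L$.

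Let $\gamma\in H$ have axis $\kappa\in P$, and take the minimal resolution of $X_0$ in the complex structure $\kappa$. The element $\gamma$ is trivial on the discriminant group of $H^2(X_0,\mathbf Z)$. So it extends by the identity on the exceptional curves. The extension is a Hodge isometry, and it fixes a Kähler class close to $\kappa$.

By the Torelli theorem it is induced by an automorphism. This descends to $X_0$, and it is an isometry by the uniqueness of the Ricci-flat metric in the class $\kappa$.

An isometry of $X_0$ which is trivial on $H^2(X_0,\mathbf Z)$ lifts to a symplectic automorphism of finite order of the resolution. It preserves or reverses the chain of 15 curves. So its invariant lattice has rank at least $7+8=15$, and it is the identity by **(1.1)**(1). Hence the isometries constructed above form an action of $H$.

The tangent cone at the singular point is $\mathbf R^4/C_{16}$, with $C_{16}$ in a circle of $SU(2)_-$. Its group of orientation preserving orthogonal symmetries is $SO(3)\times O(2)$, and the first projection is $\rho$. Since $H$ is perfect, it lies in the first factor. This gives the last assertion. ∎

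**(4.3). The manifold $X'$.** Remove a small invariant ball around the singular point of $X_0$, and call the rest $Z$. Then $X=Z\cup W_0$, where $W_0$ is the minimal resolution of the ball.

The circle action on the link extends to $W_0$. It is free outside 16 fixed points, and its quotient is a 3-ball $B^3$. Around the image of each fixed point, the circle bundle is the Hopf bundle, always with the same sign [GH]. The preimages of arcs between these 16 points are spheres which represent the roots of $\mathbf A_{15}(-1)$.

Let $H$ act by left multiplication on the Poincaré sphere $\Sigma=SO(3)/H$. Since $H$ is its own normalizer, there is exactly one fixed point $o$. The tangent representation at $o$ is the rotation representation.

Each of $D_{10}$ and $D_6$ has index $2$ in its normalizer in $SO(3)$, and is maximal in $H$. So each is the stabilizer of a second point. Let $\Omega\subset\Sigma$ be the union of the two resulting orbits. Then
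$$|\Omega|=6+10=16 .$$

Let $Y$ be the complement in $\Sigma$ of a small invariant open ball around $o$. Identify $\partial Y$ equivariantly with the base $S^2$ of the link. If we forget the action, then $Y=B^3\#\Sigma$. We arrange that $\Omega$ corresponds to the 16 marked points of $B^3$, and that the connected sum is taken away from them.

Pull back $W_0\to B^3$ by the pinch map $Y\to B^3$. Call the result $W$, and put
$$X'=Z\cup W .$$
Thus $X'$ arises from $X$ by replacing a tubular neighbourhood $S^1\times B^3$ of a circle by $S^1\times(\Sigma\setminus\text{ball})$. The pinch map $X'\to X$ has degree one and is an isomorphism on homology. The complement of a circle in $X$ is simply connected, so van Kampen's theorem gives $\pi_1(X')=\pi_1(\Sigma)=SL_2(5)$.

**Lemma 4.4.** *The action of $H$ on $Y$ lifts to a smooth action on $W$ which commutes with the circle and agrees on $\partial W$ with the action on $\partial Z$.*

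*Proof.* Let $Y^\circ$ be $Y$ with an invariant union of small balls around $\Omega$ removed. Then $H^1(Y^\circ,\mathbf Z)=0$. The group $H^2(Y^\circ,\mathbf Z)=\mathbf Z^\Omega$ is detected on the 16 small spheres, so the Euler class of our circle bundle is $H$-invariant.

The bundle maps covering elements of $H$ therefore form an extension of $H$ by the gauge group $\mathcal G=C^\infty(Y^\circ,\mathbf R)/\mathbf Z$. For $i\ge1$ we have $H^i(H,\mathcal G)=H^{i+1}(H,\mathbf Z)$. The same holds over $\partial Y$, compatibly with restriction.

The extension splits over $\partial Y$ by **(4.2)**, so it splits over $Y^\circ$. Since $H^2(H,\mathbf Z)=0$, any two splittings over $\partial Y$ are conjugate by a gauge transformation. Such a transformation extends to $Y^\circ$. So we may choose the lift to agree with the given one on $\partial W$.

Let $p\in\Omega$ have stabilizer $F=D_{10}$ or $D_6$. By the same computation, the lifts of $F$ to the Hopf bundle over the small sphere around $p$ form, up to gauge, a torsor under $\mathrm{Hom}(F,S^1)$. The Schur multiplier of $F$ is trivial, so $F\subset PU(2)$ lifts to $U(2)$. Twisting by characters, we see that every lift is gauge equivalent to a linear one.

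We can therefore fill in the orbit of $p$ equivariantly with $H\times_F B^4$. Gauge transformations of the Hopf bundle are isotopic to the identity, so the filled manifold is $W$. ∎

**(4.5). End of the proof.** By **(4.2)** and **(4.4)**, the group $H$ acts smoothly on $X'$. We compute this new action on $L$.

On the orthogonal complement of $\mathbf A_{15}(-1)$, which comes rationally from $Z$, it is the action of **(4.1)**. In particular it preserves $P$ and $P^\perp\cap L=S(-1)$.

The root $e_p-e_q$ is represented by the sphere over an arc from $p$ to $q$ in $Y$. Its class does not depend on the arc, because $H_1(Y\setminus\Omega,\mathbf Z)=0$. So $H$ acts on $\mathbf A_{15}\subset\mathbf Z^\Omega$ by permuting $\Omega$, and
$$S\otimes\mathbf Q\cong\mathbf Q^\Omega=(V_1\oplus V_5)\oplus(V_1\oplus V_4\oplus V_5).$$
This contains no $V_6$. Hence $L_H=S(-1)$, which has roots. By **(1.0B)**, assertion (1) of Theorem D follows.

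For (2), we may assume that the subgroup $F$ is maximal, so $F=A_4$, $D_{10}$ or $D_6$. Then $F$ fixes at most one point of $\Omega$, and the stabilizers of all other points are cyclic. Each cyclic subgroup of $F$ is the exact stabilizer of a non-zero vector of $P$.

Send the fixed point, if there is one, to the origin, and place the other orbits on spheres of distinct radii. This gives an $F$-equivariant injection $x:\Omega\to P$. The equivariant linear map $e_p\mapsto x(p)$ is non-zero on every root $e_p-e_q$.

Since $L_F\subset S(-1)$, the lattice $L_F$ has no root. By **(1.0B)**, the group $F$ comes from isometries of an Einstein metric. This completes the proof of Theorem D.

## References

[AG] D. V. Alekseevsky and M. M. Graev, Calabi–Yau metric on the Fermat surface. Isometries and totally geodesic submanifolds. J. Geom. Phys. 7 (1990).

[AST] M. Artebani, A. Sarti and S. Taki, K3 surfaces with non-symplectic automorphisms of prime order. Math. Z. 268 (2011).

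[Ba] D. Baraglia, Cyclic group actions on K3 surfaces and almost complex structures. arXiv:2611.22154.

[BHa] S. Brandhorst and K. Hashimoto, Extensions of maximal symplectic actions on K3 surfaces. Ann. H. Lebesgue 4 (2021).

[BHo] S. Brandhorst and T. Hofmann, Finite subgroups of automorphisms of K3 surfaces. Forum Math. Sigma 11 (2023), e54.

[BM] A. Banerjee and G. W. Moore, Hyperkähler isometries of K3 surfaces. arXiv:2009.11769.

[CS] J. H. Conway and N. J. A. Sloane, Sphere packings, lattices and groups. 3rd ed., Springer, 1999.

[FL] B. Farb and E. Looijenga, The Nielsen realization problem for K3 surfaces. arXiv:2104.08187.

[FR] E. E. Floyd and R. W. Richardson, An action of a finite group on an $n$-cell without stationary points. Bull. Amer. Math. Soc. 65 (1959).

[GH] G. W. Gibbons and S. W. Hawking, Gravitational multi-instantons. Phys. Lett. B 78 (1978).

[Ha] K. Hashimoto, Finite symplectic actions on the K3 lattice. Nagoya Math. J. 206 (2012).

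[Hi] N. Hitchin, Compact four-dimensional Einstein manifolds. J. Differential Geom. 9 (1974).

[Ko] S. Kondo, The maximum order of finite groups of automorphisms of K3 surfaces. Amer. J. Math. 121 (1999).

[KT] R. Kobayashi and A. N. Todorov, Polarized period map for generalized K3 surfaces and the moduli of Einstein metrics. Tohoku Math. J. 39 (1987).

[MO] N. Machida and K. Oguiso, On K3 surfaces admitting finite non-symplectic group actions. J. Math. Sci. Univ. Tokyo 5 (1998).

[Mu] S. Mukai, Finite groups of automorphisms of K3 surfaces and the Mathieu group. Invent. Math. 94 (1988).

[Ni] V. V. Nikulin, Finite automorphism groups of Kähler K3 surfaces. Trans. Moscow Math. Soc. 38 (1980).

[RMW] D. S. Rokhsar, N. D. Mermin and D. C. Wright, Rudimentary quasicrystallography: the icosahedral and decagonal reciprocal lattices. Phys. Rev. B 35 (1987).

[Xi] G. Xiao, Galois covers between K3 surfaces. Ann. Inst. Fourier 46 (1996).

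[Z] D.-Q. Zhang, Niemeier lattices and K3 groups. arXiv preprint, August 2004.
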